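\documentclass{article}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\induce}[2]{#1\langle #2\rangle}
\newcommand{\NP}{${\cal NP}$}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{problem}[theorem]{Problem}

\begin{document}

\title{Bipartite spanning subdigraphs induced by $2$-partitions of highly connected digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For positive integers $k_1\geq k_2$, we consider $2$-partitions $(V_1,V_2)$ of a digraph in which the vertices of $V_1$ have at least $k_1$ out-neighbours in $V_2$ and those of $V_2$ have at least $k_2$ in-neighbours in $V_1$. Bang-Jensen, Bessy, Havet and Yeo showed that the existence problem is \NP-complete for strong digraphs when $k_1+k_2\geq 3$. We extend this to $r$-strong digraphs. If $k_2\geq 2$, the problem is \NP-complete for every $r$, even for eulerian digraphs. If $k_2=1$, it turns from \NP-complete to trivial at $r=k_1+\Theta(\log k_1)$. The reason is that every digraph of maximum out-degree $r$ has a dominating set inducing a subdigraph of maximum out-degree at most $(2+o(1))\log_2 r$, which is optimal up to the constant factor. For digraphs of minimum semi-degree at least $r$ we obtain a dichotomy covering all triples $(r,k_1,k_2)$. For $r$-strong digraphs it covers all but $O(\log R)$ of the triples with $r\leq R$. We also show that the variant with out-degree conditions on both sides stays \NP-complete at every connectivity, and we answer a question of the same authors on a third variant.

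\medskip
\noindent{\bf Keywords:} $2$-partition, spanning bipartite subdigraph, connectivity, dominating set, kernel, independence polynomial.
\end{abstract}

\section{Introduction}

Let $(V_1,V_2)$ be a {\bf $2$-partition} of a digraph $D$, that is, a partition of $V(D)$ into two sets. The arcs between $V_1$ and $V_2$ form a spanning bipartite subdigraph $B_D(V_1,V_2)$, and we ask which degrees can be guaranteed in it.

For undirected graphs the answer is simple. A maximum cut contains at least half of the edges at each vertex. Moreover, if the minimum degree is at least $k$ and $V_1$ is a maximal stable set, then each vertex of $V_1$ has $k$ neighbours in $V_2$ and each vertex of $V_2$ has one in $V_1$. Bang-Jensen, Bessy, Havet and Yeo~\cite{BBHY} introduced the following directed version, for fixed positive integers $k_1,k_2$.

\begin{problem}[\sc $(\delta^+\geq k_1,\delta^-\geq k_2)$-bipartite-partition]\label{prob:main}~\\
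\underline{Input}: A digraph $D$.\\
\underline{Question}: Is there a $2$-partition $(V_1,V_2)$ of $D$ with $|N^+(v)\cap V_2|\geq k_1$ for all $v\in V_1$ and $|N^-(v)\cap V_1|\geq k_2$ for all $v\in V_2$?
\end{problem}

We call such a partition a {\bf $(k_1,k_2)$-partition}. Reversing all arcs and exchanging $V_1$ and $V_2$ exchanges the roles of $k_1$ and $k_2$, so it is enough to treat $k_1\geq k_2$.

\begin{theorem}[\cite{BBHY}]\label{thm:old}
For strong digraphs, Problem~\ref{prob:main} is polynomial-time solvable if $k_1=k_2=1$ and \NP-complete if $k_1+k_2\geq 3$.
\end{theorem}

The reductions behind Theorem~\ref{thm:old} use vertices of in- or out-degree $1$, whose side is forced. They give no information on digraphs of large minimum degree or connectivity. Later work~\cite{BHKY} guarantees large degrees or connectivity in a spanning subdigraph by allowing more than two parts, but we know of no extension of Theorem~\ref{thm:old} even to $2$-strong digraphs. Note that a random partition does not help directly, as the maximum degree is unbounded.

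The outcome is governed by one function. A set $S$ of vertices is {\bf dominating} if every vertex outside $S$ has an in-neighbour in $S$. For $r\geq 0$, let $g(r)$ be the least integer $t$ such that every digraph $D$ with $\Delta^+(D)\leq r$ has a dominating set $S$ with $\Delta^+(\induce{D}{S})\leq t$. A stable dominating set is a kernel of the converse digraph, so $g$ measures how far a digraph can be from having a kernel. Clearly $g(0)=0$ and $g(r)\leq r$, and the directed $3$-cycle gives $g(1)=1$. In Section~\ref{sec:exist} we determine the order of $g$.

\begin{theorem}\label{thm:g}
For every $r\geq 2$,
\[
\tfrac12\log_2 r-\log_2\log_2 r-\tfrac12\;\leq\; g(r)\;\leq\; 2\log_2 r+2\log_2(4\ln r+9)+3 .
\]
\end{theorem}

The lower bound comes from Erd\H{o}s' tournaments with no small dominating set~\cite{Erdos}. The upper bound is the main step of the paper. It depends neither on the order of the digraph nor on its in-degrees. The closest earlier statement we know is due to Harutyunyan, Le, Newman and Thomass\'e~\cite[Lemma~3.1]{HLNT}: every digraph of order $n$ has a dominating set of chromatic number $O(\log n)$.

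In Section~\ref{sec:npc} we complete the proof of the following classification.

\begin{theorem}\label{thm:main}
Let $r\geq 1$ and $k_1\geq k_2\geq 1$ be integers.
\begin{itemize}
\item[(a)] If $k_2=1$ and $k_1\leq r-g(r)$, then every digraph of minimum out-degree at least $r$ has a $(k_1,k_2)$-partition.
\item[(b)] In all other cases, Problem~\ref{prob:main} is \NP-complete for digraphs of minimum semi-degree at least $r$.
\item[(c)] If $k_2=1$ and $k_1>r-g(r-1)$, it is \NP-complete for $r$-strong digraphs.
\item[(d)] If $k_2\geq 2$, it is \NP-complete for $r$-strong eulerian digraphs.
\end{itemize}
\end{theorem}

Taking $r=1$ in (c) and (d) gives back the hardness part of Theorem~\ref{thm:old}. The two theorems together yield the following.

\begin{corollary}\label{cor:threshold}
For every $k$ there is an $r$ such that all $r$-strong digraphs have a $(k,1)$-partition. The least such $r$ lies between
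\[
k+\left(\tfrac12-o(1)\right)\log_2k\qquad\mbox{and}\qquad k+(2+o(1))\log_2k .
\]
The same holds with minimum out-degree in place of connectivity. No connectivity guarantees a $(2,2)$-partition.
\end{corollary}

Parts (a) and (b) form a complete dichotomy. For $r$-strong digraphs a few borderline triples remain. Deleting one arc out of each vertex of out-degree $r$ shows that $g(r-1)\leq g(r)\leq g(r-1)+1$. Hence a triple $(r,k_1,k_2)$ escapes (a), (c) and (d) exactly when
\begin{equation}\label{eq:border}
k_2=1,\qquad g(r)=g(r-1)+1\qquad\mbox{and}\qquad k_1=r-g(r-1).
\end{equation}
There are exactly $g(R)=O(\log R)$ such triples with $r\leq R$. The first is $(1,1,1)$, the polynomial case of Theorem~\ref{thm:old}. We do not settle the others.

The variant in which both sides have an out-degree condition is also \NP-complete for strong digraphs when $k_1+k_2\geq3$~\cite{BBHY}. We show in Section~\ref{sec:outout} that it stays so for $r$-strong digraphs, for every $r$. The last section contains an algorithm, an answer to the final question of~\cite{BBHY}, and some open questions.

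\section{Notation}

Digraphs are finite and have no loops or parallel arcs, but $2$-cycles are allowed. We write $N^+(v)$ and $N^-(v)$ for the sets of out- and in-neighbours of $v$, and $d^+(v)$ and $d^-(v)$ for their sizes. The symbols $\delta^+,\delta^-$ and $\Delta^+,\Delta^-$ denote minimum and maximum out- and in-degrees. The {\bf minimum semi-degree} is $\min\{\delta^+,\delta^-\}$. The subdigraph induced by $X$ is $\induce{D}{X}$, and the {\bf converse} of $D$ is obtained by reversing all arcs.

A digraph is {\bf $r$-strong} if it has more than $r$ vertices and stays strongly connected whenever fewer than $r$ vertices are deleted. Its minimum semi-degree is then at least $r$. A digraph is {\bf eulerian} if $d^+(v)=d^-(v)$ for all $v$. In an undirected graph $G$, the set $N_G[v]$ consists of $v$ and its neighbours. For a weight function $w$ we put $w(X)=\sum_{v\in X}w(v)$.

We identify a $2$-partition $(V_1,V_2)$ with the colouring that gives colour $i$ to $V_i$. A vertex is {\bf satisfied} by a colouring if it meets the degree condition that the problem under consideration imposes on its colour.

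An instance of {\sc Monotone NAE-3-SAT} is a non-empty family of clauses, each a set of three variables. The question is whether there is an {\bf NAE colouring}, that is, a $2$-colouring of the variables with no monochromatic clause. This problem is \NP-complete~\cite{Lovasz}.

\section{$(\delta^+\geq k,\delta^-\geq 1)$-bipartite-partitions}\label{sec:exist}

We first relate $(k,1)$-partitions to $g$. This gives Theorem~\ref{thm:main}(a).

\begin{lemma}\label{lem:link}
Let $k\geq 1$ and $r\geq 0$. All digraphs with $\delta^+\geq r$ have a $(k,1)$-partition if and only if $k\leq r-g(r)$.
\end{lemma}

\begin{proof}
Let $k\leq r-g(r)$ and $\delta^+(D)\geq r$. Keep exactly $r$ arcs out of each vertex, and take a dominating set $S$ of the resulting digraph that induces maximum out-degree at most $g(r)$. Then $(S,V(D)\setminus S)$ is a $(k,1)$-partition of $D$.

Now let $k>r-g(r)$. There is a digraph $F$ with $\Delta^+(F)\leq r$ in which every dominating set $S$ contains a vertex with at least $g(r)$ out-neighbours in $S$. Add a complete digraph on $r+1$ new vertices, and add arcs from $F$ to these vertices until all out-degrees equal $r$. Suppose the result has a $(k,1)$-partition $(V_1,V_2)$. No arc enters $F$, so $V_1\cap V(F)$ is dominating in $F$. One of its vertices therefore has at most $r-g(r)<k$ out-neighbours in $V_2$, a contradiction.
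\end{proof}

The next proposition is the lower bound in Theorem~\ref{thm:g}. The computation is that of Erd\H{o}s~\cite{Erdos}.

\begin{proposition}
For $r\geq2$ we have $g(r)\geq\frac12\log_2 r-\log_2\log_2 r-\frac12$.
\end{proposition}

\begin{proof}
We may assume that the right-hand side is positive. Then $r\geq 4$ and $s=\lfloor\log_2r-2\log_2\log_2r\rfloor\geq 1$. In a uniformly random tournament of order $r$, the expected number of dominating sets of size $s$ is
\[
\binom rs(1-2^{-s})^{r-s}\leq \exp\bigl(s\ln r-r2^{-s}+s2^{-s}\bigr)\leq\exp\bigl((\ln2-1)(\log_2r)^2+\tfrac12\bigr)<1 .
\]
So in some tournament of order $r$ all dominating sets have at least $s+1$ vertices. Each of them induces a tournament of maximum out-degree at least $s/2$.
\end{proof}

\subsection{Preliminary lemmas}

We start with a standard averaging argument.

\begin{lemma}\label{lem:average}
Let $w$ be a positive weight function on the vertices of a non-empty digraph. Then some vertex $u$ satisfies $w(N^-(u))\leq w(N^+(u))$.
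\end{lemma}

\begin{proof}
Both $\sum_u w(u)w(N^-(u))$ and $\sum_u w(u)w(N^+(u))$ are equal to the sum of $w(a)w(b)$ over all arcs $ab$.
\end{proof}

This already gives a dominating set of maximum out-degree at most $\log_2n$ in a digraph of order $n$. Build $S$ greedily, and give each vertex $v\notin S$ that is not yet dominated the weight $2^{|N^+(v)\cap S|}$. Among these vertices, add to $S$ the one provided by Lemma~\ref{lem:average}. The total weight never increases, and a vertex gains no out-neighbour in $S$ after it has joined $S$.

To replace $n$ by a polynomial in $r$, we first bound the in-degrees, and then replace the total weight by an independence polynomial. The next lemma deals with the in-degrees.

\begin{lemma}\label{lem:L}
Let $\Delta^+(D)\leq r$ and let $d$ be a positive integer. One can find in polynomial time a set $L\subseteq V(D)$ such that $\Delta^-(\induce{D}{L})\leq r+d-1$ and every vertex outside $L$ has at least $d$ in-neighbours in $L$.
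\end{lemma}

\begin{proof}
Every non-empty subdigraph of $D$ has a vertex of in-degree at most $r$. We can thus order $V(D)$ so that each vertex has at most $r$ later in-neighbours. Scan the vertices in this order, and put a vertex in $L$ if and only if fewer than $d$ of its in-neighbours are in $L$ already. A vertex of $L$ then has at most $d-1$ earlier and at most $r$ later in-neighbours in $L$.
\end{proof}

Let $G$ be an undirected graph with vertex set $V$. For $x\in\mathbb R^V$ and $W\subseteq V$, put
\[
Z_W(x)=\sum_{I\subseteq W,\ I\text{ stable in }G}\ \prod_{v\in I}(-x_v).
\]
For every $v\in W$ we have
\begin{equation}\label{eq:rec}
Z_W(x)=Z_{W\setminus\{v\}}(x)-x_vZ_{W\setminus N_G[v]}(x).
\end{equation}
A non-negative vector $x$ is {\bf safe} if $Z_W(x)>0$ for all $W\subseteq V$. Taking $W=\{v\}$ shows that all coordinates of a safe vector are smaller than $1$. The {\bf price} of $v$ at a safe vector $x$ is the positive number $\pi_v(x)=Z_{V\setminus N_G[v]}(x)$.

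The safe vectors form the region in Shearer's version of the Local Lemma~\cite{Shearer}, and Lemma~\ref{lem:start} below is classical. Lemma~\ref{lem:move} rests on the description of this region by Scott and Sokal~\cite{SS}. It is a form of the rounding argument of Harvey, Srivastava and Vondr\'ak~\cite[Section~4.1]{HSV}, who use $Z_V$ as a potential function to fix independent random variables one at a time. We include both proofs.

\begin{lemma}\label{lem:start}
Let $M\geq 2$. If $|N_G[v]|\leq M$ and $0\leq x_v\leq 1/(eM)$ for all $v\in V$, then $x$ is safe.
\end{lemma}

\begin{proof}
We have $Z_\emptyset=1$. We show by induction on $|W|$ that $Z_W\geq(1-1/M)Z_{W\setminus\{v\}}>0$ for all $v\in W$. The set $W\setminus N_G[v]$ arises from $W\setminus\{v\}$ by deleting at most $M-1$ vertices. By induction,
\[
Z_{W\setminus\{v\}}\geq(1-1/M)^{M-1}Z_{W\setminus N_G[v]}\geq e^{-1}Z_{W\setminus N_G[v]}>0 .
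\]
Now \eqref{eq:rec} gives $Z_W\geq(1-ex_v)Z_{W\setminus\{v\}}\geq(1-1/M)Z_{W\setminus\{v\}}$.
\end{proof}

\begin{lemma}\label{lem:move}
Let $x$ be safe, let $K$ be a clique of $G$, and let $y$ be a non-negative vector that agrees with $x$ outside $K$. If
\begin{equation}\label{eq:cost}
\sum_{v\in K}\pi_v(x)(y_v-x_v)\leq 0,
\end{equation}
then $y$ is safe. In particular, replacing a coordinate of a safe vector by $0$ gives a safe vector.
\end{lemma}

\begin{proof}
Put $z^\theta=x+\theta(y-x)$ for $\theta\in[0,1]$. A stable set meets $K$ at most once, and $V\setminus N_G[v]$ is disjoint from $K$ when $v\in K$. Hence
\[
Z_V(z^\theta)=Z_{V\setminus K}(x)-\sum_{v\in K}z^\theta_v\pi_v(x)=Z_V(x)-\theta\sum_{v\in K}\pi_v(x)(y_v-x_v)>0 .
\]
Suppose that $y$ is not safe. By continuity there is a least $\theta$ for which $z^\theta$ is not safe, and $\theta>0$. Then $Z_W(z^\theta)\geq 0$ for all $W$, with equality for some set $W_0$. By \eqref{eq:rec}, adding a vertex to $W$ cannot increase $Z_W(z^\theta)$. So $Z_V(z^\theta)\leq Z_{W_0}(z^\theta)=0$, a contradiction.
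\end{proof}

\subsection{Dominating sets of logarithmic out-degree}

Since $2\log_2e<3$, the following result completes the proof of Theorem~\ref{thm:g}.

\begin{theorem}\label{thm:upper}
Let $r\geq 2$ and $m=r(\lceil4\ln r\rceil+8)$. Every digraph $D$ with $\Delta^+(D)\leq r$ has a dominating set $S$ with $\Delta^+(\induce{D}{S})<2\log_2(em)$.
\end{theorem}

\begin{proof}
Let $V=V(D)$ and put
\[
\ell=\lceil4\ln r\rceil+6,\qquad d=r\ell,\qquad p=1/r,\qquad\alpha=(em)^{-2},
\]
so that $m=2r+d$. Let $L$ be given by Lemma~\ref{lem:L}. Keep all arcs of $\induce{D}{L}$ and, for each $v\notin L$, exactly $d$ arcs from $L$ to $v$. Delete all other arcs. We shall choose $S\subseteq L$, so it suffices to work in this spanning subdigraph. From now on $N^+$ and $N^-$ refer to it.

Every vertex now has at most $2r+d-1=m-1$ neighbours. Let $G$ be the graph on $V$ in which two distinct vertices are adjacent if their distance in the underlying undirected graph is at most $2$. Then $|N_G[v]|\leq m^2$ for all $v$, and
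\[
K_u=\{u\}\cup N^+(u)\cup N^-(u)
\]
is a clique of $G$ for all $u$. Safe vectors and prices are taken with respect to $G$. Throughout the construction we write $c(v)=|N^+(v)\cap S|$ for the current set $S$.

\begin{claim}\label{claim:first}
There are a set $S\subseteq L$ and a safe vector $x$ such that every vertex outside $L$ has an in-neighbour in $S$, and $x_v=\alpha2^{c(v)}$ for all $v\in L$.
\end{claim}

\noindent{\em Proof of Claim~\ref{claim:first}.}
With disjoint sets $S,Q\subseteq L$, where $Q$ is the set of undecided vertices, we associate the vector
\[
x_v=\begin{cases}
\alpha\,2^{c(v)}(1+p)^{|N^+(v)\cap Q|}&\text{if }v\in L,\\
(1-p)^{|N^-(v)\cap Q|}&\text{if }v\notin L\text{ and }N^-(v)\cap S=\emptyset,\\
0&\text{otherwise.}
\end{cases}
\]
Start with $S=\emptyset$ and $Q=L$. For $v\in L$ we have $x_v\leq\alpha(1+p)^r\leq1/(em^2)$. Since $2\ln t\leq t/2+1$ for all $t>0$,
\[
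\ln(em^2)=1+2\ln r+2\ln(\ell+2)\leq 3+2\ln r+\ell/2\leq\ell .
\]
So for $v\notin L$ we have $x_v=(1-p)^d\leq e^{-\ell}\leq1/(em^2)$. By Lemma~\ref{lem:start}, the initial vector is safe.

Suppose that the current vector $x$ is safe, and let $u\in Q$. Let $x'$ be the vector of $(S\cup\{u\},Q\setminus\{u\})$ and let $x''$ be that of $(S,Q\setminus\{u\})$. For $v\in N^-(u)$ we have $x'_v=2x_v/(1+p)$ and $x''_v=x_v/(1+p)$. For $v\in N^+(u)\setminus L$ we have $x'_v=0$ and $x''_v=x_v/(1-p)$. No other coordinate changes. Thus $x'$ and $x''$ agree with $x$ outside $K_u$, and $x=px'+(1-p)x''$. It follows that one of them satisfies \eqref{eq:cost}, and it is safe by Lemma~\ref{lem:move}. We move to the corresponding pair of sets.

Repeat this until $Q=\emptyset$. A vertex $v\notin L$ with no in-neighbour in $S$ would then have $x_v=1$, which is impossible for a safe vector.\hfill$\Diamond$

\medskip

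Take $S$ and $x$ as in the claim, and let $R$ be the set of vertices of $V\setminus S$ with no in-neighbour in $S$. Then $R\subseteq L$. We enlarge $S$, updating $R$ and $c$, and maintain two properties.
\begin{itemize}
\item[(i)] $\alpha2^{c(v)}<1$ for all $v\in S$.
\item[(ii)] The vector with coordinates $\alpha2^{c(v)}$ for $v\in R$, and $0$ elsewhere, is safe.
\end{itemize}
At the start, (i) holds because $x$ is safe, and (ii) follows from the last statement of Lemma~\ref{lem:move}.

Suppose that $R\neq\emptyset$, and now let $x$ denote the vector in (ii). Apply Lemma~\ref{lem:average} to $\induce{D}{R}$ with the positive weights $w(v)=\pi_v(x)x_v$. We obtain $u\in R$ with
\[
w(N^-(u)\cap R)\leq w(N^+(u)\cap R).
\]
Add $u$ to $S$. No vertex of $S$ is an in-neighbour of $u$, so $c$ does not change on $S$. As $\alpha2^{c(u)}=x_u<1$, property (i) is preserved.

The set $R$ loses $u$ and the vertices of $N^+(u)\cap R$. The new vector $y$ in (ii) is obtained from $x$ by setting these coordinates to $0$ and doubling those in $(N^-(u)\cap R)\setminus N^+(u)$. It agrees with $x$ outside $K_u$, and
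\[
\sum_{v\in K_u}\pi_v(x)(y_v-x_v)\leq w(N^-(u)\cap R)-w(N^+(u)\cap R)\leq 0 .
\]
By Lemma~\ref{lem:move}, property (ii) is preserved.

Each step decreases $|R|$, so we reach $R=\emptyset$. Then $S$ is dominating, and (i) gives $c(v)<\log_2(1/\alpha)=2\log_2(em)$ for all $v\in S$.
\end{proof}

\section{\NP-completeness of {\sc $(\delta^+\geq k_1,\delta^-\geq k_2)$-bipartite-partition}}\label{sec:npc}

\subsection{A general reduction}

The reduction below applies both to Problem~\ref{prob:main} and to Problem~\ref{prob:outout} in the next section. The device of attaching a gadget to all $q$-subsets of a $(2q-1)$-set is taken from the treatment of strong $2$-partitions in~\cite{BBHY}.

Fix $r,k_1,k_2$ and an integer $q>\max\{r,k_1,k_2\}$. A {\bf gadget} is a digraph $\Gamma$ with a distinguished stable set $X$ of $3q$ vertices. Its other vertices are {\bf inner}. A colouring of $\Gamma$ is {\bf good} if it satisfies all inner vertices. The gadget {\bf forbids colour $i$} if
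\begin{itemize}
\item[(G1)] no good colouring gives colour $i$ to all of $X$, and
\item[(G2)] every colouring of $X$ that uses each colour at least $q$ times extends to a good colouring.
\end{itemize}
It is {\bf $r$-attached} if, after deleting any set of fewer than $r$ vertices, each remaining inner vertex still has a path to $X$ and a path from $X$.

\begin{lemma}\label{lem:reduction}
Suppose that, for $i=1,2$, there is a gadget $\Gamma_i$ forbidding colour $i$.
\begin{itemize}
\item[(1)] If all inner vertices have in- and out-degree at least $r$, then the problem is \NP-complete for digraphs of minimum semi-degree at least $r$.
\item[(2)] If both gadgets are $r$-attached, then it is \NP-complete for $r$-strong digraphs. If they are also eulerian, then it is \NP-complete for $r$-strong eulerian digraphs.
\end{itemize}
\end{lemma}

\begin{proof}
Membership in \NP{} is clear. Let $\cal F$ be an instance of {\sc Monotone NAE-3-SAT}. For each variable take a {\bf block} of $2q-1$ vertices, and put a complete digraph on the union $U$ of the blocks. A {\bf test set} consists of $q$ vertices from each of the three blocks of a clause. For every test set, add new copies of $\Gamma_1$ and $\Gamma_2$, identifying their sets $X$ with the test set. Call the result $D$. Each clause gives a constant number of test sets, so $D$ is built in polynomial time.

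Suppose that some colouring satisfies all vertices of $D$. Give each variable the colour that occurs at least $q$ times in its block. A monochromatic clause would yield a monochromatic test set, contrary to (G1). So $\cal F$ has an NAE colouring.

Conversely, given an NAE colouring, give each block the colour of its variable. Every vertex of $U$ is joined by $2$-cycles to a whole block of the other colour, so it is satisfied. Every test set contains each colour at least $q$ times, so (G2) lets us satisfy all inner vertices.

Finally, $U$ induces a complete digraph on more than $r$ vertices. Hence $D$ inherits the stated degree and connectivity properties from the gadgets.
\end{proof}

\subsection{The case $k_1,k_2\geq 2$}

\begin{lemma}\label{lem:gadget}
Consider Problem~\ref{prob:main} with any positive $k_1,k_2$, and let $i\in\{1,2\}$. If $k_i\geq 2$, then there is an $r$-attached gadget forbidding colour $i$ in which all in- and out-degrees equal $3q$.
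\end{lemma}

\begin{proof}
By taking the converse and exchanging the colours, we may assume that $i=2$. The inner vertices are a vertex $z$ and a set $W=\{w_x\mid x\in X\}$. Take all arcs from $X$ to $z$, from $z$ to $W$ and from $W$ to $X$, together with the arcs $yw_x$ for distinct $x,y\in X$. All in- and out-degrees equal $3q$.

After deleting fewer than $r$ vertices, each remaining vertex of $W$ has an in-neighbour and an out-neighbour in $X$. If $z$ remains, it has an in-neighbour in $X$ and an out-neighbour in $W$. So the gadget is $r$-attached.

Suppose that a good colouring gives colour $2$ to all of $X$. A vertex of $W$ has at most one in-neighbour of colour $1$, and $k_2\geq2$, so all of $W$ has colour $1$. Then $z$ has no in-neighbour of colour $1$ and no out-neighbour of colour $2$, so it is not satisfied. This proves (G1). For (G2), give colour $1$ to $W$ and colour $2$ to $z$.
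\end{proof}

Theorem~\ref{thm:main}(d) follows from Lemmas~\ref{lem:reduction} and~\ref{lem:gadget}. It implies Theorem~\ref{thm:main}(b) when $k_2\geq 2$.

\subsection{The case $k_2=1$}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b) for $k_2=1$]
Here $k_1>r-g(r)$. By Lemma~\ref{lem:link}, some digraph $F$ with $\delta^+(F)\geq r$ has no $(k_1,1)$-partition. Let $\Gamma_2$ consist of $F$, a new set $X$, and all arcs from $X$ to $F$. Its inner vertices have in- and out-degree at least $r$.

A good colouring in which all of $X$ has colour $2$ would restrict to a $(k_1,1)$-partition of $F$. If some vertex of $X$ has colour $1$, then giving colour $2$ to all of $F$ is good. So $\Gamma_2$ forbids colour $2$.

If $k_1\geq 2$, let $\Gamma_1$ be given by Lemma~\ref{lem:gadget}. If $k_1=1$, let $\Gamma_1$ be the converse of $\Gamma_2$. In both cases $\Gamma_1$ forbids colour $1$, and Lemma~\ref{lem:reduction}(1) applies.
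\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
We have $k_1-1>(r-1)-g(r-1)\geq 0$. By Lemma~\ref{lem:link}, some digraph $F$ with $\delta^+(F)\geq r-1$ has no $(k_1-1,1)$-partition. Choose $q>\max\{r,k_1,|V(F)|\}$, a new set $X$ of $3q$ vertices, and an injection $\sigma:V(F)\to X$. Let $\Gamma_2$ consist of $F$ and $X$, all arcs from $X$ to $F$, and the arcs $v\sigma(v)$ for $v\in V(F)$.

Let $v\in V(F)$. The arc $v\sigma(v)$ and the paths $vu\sigma(u)$, where $u$ is an out-neighbour of $v$ in $F$, are at least $r$ paths from $v$ to $X$ that pairwise share only $v$. Also $v$ has $3q$ in-neighbours in $X$. So $\Gamma_2$ is $r$-attached.

Each vertex of $F$ has just one out-neighbour in $X$. Hence a good colouring in which all of $X$ has colour $2$ would restrict to a $(k_1-1,1)$-partition of $F$. This proves (G1), and (G2) holds as before by giving colour $2$ to $F$. Since $k_1\geq 2$, Lemma~\ref{lem:gadget} provides $\Gamma_1$, and Lemma~\ref{lem:reduction}(2) applies.
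\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:threshold}]
By Theorem~\ref{thm:g}, $r-g(r)$ tends to infinity, so a suitable $r$ exists for every $k$ by Theorem~\ref{thm:main}(a). Fix $0<\varepsilon<\frac12$ and let $k$ be large. For $r=k+\lceil(2+\varepsilon)\log_2k\rceil$ we have $g(r)\leq r-k$, so (a) applies. For $r=k+\lfloor(\frac12-\varepsilon)\log_2k\rfloor$ we have $g(r-1)>r-k$. The reduction proving (c), applied to an instance with no NAE colouring, then gives an $r$-strong digraph with no $(k,1)$-partition. The last statement follows in the same way from (d).
\end{proof}

\section{$(\delta^+\geq k_1,\delta^+\geq k_2)$-bipartite-partitions}\label{sec:outout}

\begin{problem}[\sc $(\delta^+\geq k_1,\delta^+\geq k_2)$-bipartite-partition]\label{prob:outout}~\\
\underline{Input}: A digraph $D$.\\
\underline{Question}: Is there a $2$-partition $(V_1,V_2)$ of $D$ with $|N^+(v)\cap V_{3-i}|\geq k_i$ for $i=1,2$ and all $v\in V_i$?
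\end{problem}

This problem is polynomial for $k_1=k_2=1$, and the case $r=1$ of the next theorem is known~\cite{BBHY}. In contrast to Problem~\ref{prob:main}, high connectivity never makes it trivial when $k_1+k_2\geq3$.

\begin{theorem}
Let $r,k_1,k_2$ be positive integers with $k_1+k_2\geq 3$. Then Problem~\ref{prob:outout} is \NP-complete for $r$-strong digraphs.
\end{theorem}

\begin{proof}
By symmetry we may assume that $k_2\geq 2$. Thomassen~\cite{Thomassen} constructed a digraph $T$ with $\delta^+(T)\geq r$ and no even directed cycle. In every $2$-colouring of $T$ some vertex has no out-neighbour of the other colour, since otherwise there would be a cycle whose colours alternate.

Choose $q>\max\{r,k_1,k_2,|V(T)|\}$. The inner vertices of our gadget are those of $T$ and of a second copy $T'$, together with two sets $Y,Y'$ of $2q$ vertices each. Fix subsets $Y_0\subset Y$ and $Y'_0\subset Y'$ of size $q$. Add the following arcs:
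\begin{itemize}
\item all arcs from $X$ to the inner vertices, from $Y$ to $X$, and from $Y'$ to $Y$;
\item for each $v\in V(T)$, one arc to a vertex $\sigma(v)\in Y_0$ and $k_1-1$ arcs to $Y'_0$;
\item for each $v\in V(T')$, one arc to a vertex $\sigma(v)\in Y'_0$ and $k_1-1$ arcs to $Y_0$.
\end{itemize}
We choose $\sigma$ to be injective.

After deleting fewer than $r$ vertices, all remaining vertices of $Y\cup Y'$ can reach $X$. Each vertex $v$ of $T$ or $T'$ has $r$ paths $vu\sigma(u)$ to $Y\cup Y'$ that pairwise share only $v$. Since all arcs from $X$ to the inner vertices are present, the gadget is $r$-attached.

Suppose that a good colouring gives colour $i$ to all of $X$. Then all of $Y$ has colour $3-i$ and all of $Y'$ has colour $i$. Consider the copy $T$ if $i=2$, and the copy $T'$ if $i=1$. Outside this copy, each of its vertices has one out-neighbour of colour $1$ and $k_1-1$ of colour $2$. As $k_2\geq2$, each of them needs an out-neighbour of the other colour inside the copy, which is impossible. So (G1) holds for both colours.

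For (G2), give colour $2$ to $Y_0\cup Y'_0$ and colour $1$ to all other inner vertices. The vertices of $Y\cup Y'$ then have at least $q$ out-neighbours of each colour, and those of $T$ and $T'$ have $k_1$ out-neighbours of colour $2$. Lemma~\ref{lem:reduction}(2) completes the proof.
\end{proof}

\section{Remarks and open questions}

The prices in the proof of Theorem~\ref{thm:upper} are values of an independence polynomial, and we do not know how to compute them efficiently. A weaker bound can be achieved algorithmically. By the proof of Lemma~\ref{lem:link}, it allows us to find a $(k,1)$-partition when $\delta^+\geq k+C\sqrt{k\ln k}$, for $k\geq2$ and a suitable constant $C$.

\begin{proposition}
Given a digraph $D$ with $\Delta^+(D)\leq r$, where $r\geq2$, one can find in expected polynomial time a dominating set $S$ with $\Delta^+(\induce{D}{S})=O(\sqrt{r\ln r})$.
\end{proposition}

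\begin{proof}
We may assume that $r$ is large, as otherwise $S=V(D)$ will do. Put $d=\lceil\sqrt{r\ln r}\rceil\leq r$ and $p=4(\ln r)/d\leq1$, and take $L$ from Lemma~\ref{lem:L}. Let $P$ be the set of all vertices with at least $d$ in-neighbours in $L$, and fix $d$ such in-neighbours for each of them. Put each vertex of $L$ in a set $S_0$ independently with probability $p$.

The bad events are that $S_0$ misses the fixed in-neighbours of a vertex of $P$, and that $S_0$ contains at least $6pr$ out-neighbours of a vertex of $L$. Their probabilities are at most $e^{-pd}=r^{-4}$ and, by Chernoff's bound, $2^{-6pr}\leq r^{-4}$. Each event depends on at most $r$ choices, and each choice affects at most $3r$ events. The algorithm of Moser and Tardos~\cite{MT} avoids all bad events in expected polynomial time if each has probability at most $\rho$ and shares choices with at most $b$ others, where $e\rho(b+1)\leq1$. This holds with $\rho=r^{-4}$ and $b=3r^2$.

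Let $R$ be the set of vertices outside $S_0$ with no in-neighbour in $S_0$. Then $R\subseteq L\setminus P$, so $\Delta^-(\induce{D}{R})<d$. Every non-empty subdigraph of $\induce{D}{R}$ thus has a vertex of out-degree less than $d$, and we can order $R$ so that each vertex has fewer than $d$ earlier out-neighbours. Start from $S=S_0$, scan $R$ in this order, and add a vertex to $S$ if it has no in-neighbour in $S$ yet. The final set is dominating, and $\Delta^+(\induce{D}{S})<6pr+d$.
\end{proof}

In a {\bf $(\delta^+\geq k_1,\delta\geq k_2)$-bipartite-partition}, the vertices of $V_1$ have out-degree at least $k_1$ in $B_D(V_1,V_2)$ and those of $V_2$ have total degree at least $k_2$ in it. For $k_1=k_2=1$ one exists exactly when $D$ has no isolated vertex~\cite{BBHY}. The last question of~\cite{BBHY} asks for the complexity in the other cases.

\begin{theorem}
For positive integers $k_1,k_2$ with $k_1+k_2\geq3$, deciding the existence of a $(\delta^+\geq k_1,\delta\geq k_2)$-bipartite-partition is \NP-complete.
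\end{theorem}

\begin{proof}
Note that sinks always lie in $V_2$.

\smallskip\noindent{\bf Case 1:} $k_2=1$. Take an instance of 3-SAT. For each variable $x$, take a $2$-cycle on the literals $x,\bar x$, and arcs from both to a sink $z_x$. For each clause $C$ take a sink $p_C$, and for each literal $\lambda$ of $C$ take a vertex $u_{C,\lambda}$ with arcs to $p_C$ and to $\bar\lambda$. Finally, add $k_1-2$ sinks, each receiving an arc from every non-sink.

All non-sinks have out-degree exactly $k_1$, so in a partition as required $V_1$ is stable. Because of $z_x$, exactly one of $x,\bar x$ lies in $V_1$. Because of $p_C$, some $u_{C,\lambda}$ lies in $V_1$, and then $\bar\lambda\in V_2$. So the literals in $V_1$ form a satisfying assignment. Conversely, given a satisfying assignment, let $V_1$ consist of the true literals $\lambda$ and their vertices $u_{C,\lambda}$. This set is stable and every other vertex has a neighbour in it, as required.

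\smallskip\noindent{\bf Case 2:} $k_2\geq2$. Take an instance of {\sc Monotone NAE-3-SAT}. By repeating clauses, we may assume that each variable occurs in at least $k_2$ of them. Take one vertex per variable. For each clause $C$, add vertices $p_C,y_C,w_C$ and two sets $H_C,H'_C$ of $k_2-1$ vertices each. Add all arcs from $C\cup H_C$ to $p_C$, from $H'_C$ to $y_C$, from $y_C$ to $w_C$, and from $w_C$ to $C$. Finally, add a set $J$ of $k_1-1$ sinks, with all arcs to $J$ from the variables, the vertices $w_C$ and the sets $H_C\cup H'_C$.

Consider a partition as required. The sink $p_C$ has $k_2$ neighbours in $V_1$, so $C$ meets $V_1$. Next, $y_C\in V_2$. For $k_1\geq2$ this holds because $d^+(y_C)=1$. For $k_1=1$, a vertex of $H'_C$ has degree $1$, so it lies in $V_1$ and forces $y_C\in V_2$. As $y_C$ has degree exactly $k_2$, we get $w_C\in V_1$, and so $C$ meets $V_2$. The variables therefore receive an NAE colouring.

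Conversely, extend an NAE colouring by giving colour $2$ to $J$ and to all $p_C,y_C$, and colour $1$ to all $w_C,H_C,H'_C$. Each vertex of colour $1$ has arcs to all of $J$ and to a further vertex of colour $2$. Each vertex of colour $2$ has at least $k_2$ in-neighbours of colour $1$.
\end{proof}

The two bounds in Theorem~\ref{thm:g} differ asymptotically by a factor $4$.

\begin{question}
Does $g(r)/\log_2r$ converge, and if so, is the limit $\frac12$?
\end{question}

Theorem~\ref{thm:g} gives $g(22)\leq 20$, so minimum out-degree $22$ guarantees a $(2,1)$-partition. By Theorem~\ref{thm:main}(c), deciding its existence is \NP-complete for $2$-strong digraphs.

\begin{question}
Does every digraph of minimum out-degree at least $3$ have a $(2,1)$-partition?
\end{question}

Finally, there are the triples left open by Theorem~\ref{thm:main}.

\begin{question}
What is the complexity of Problem~\ref{prob:main} for $r$-strong digraphs when $r\geq2$ and \eqref{eq:border} holds?
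\end{question}

\end{document}
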